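\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HS}{\mathcal{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp stability rates of the nonlinear filter]{Sharp rates at which the observations stabilize the nonlinear filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean rate of forgetting that a given sensor guarantees to the filter, whatever the dynamics of the signal, is found exactly. It is the largest Bhattacharyya coefficient between the observation laws of two mutually singular priors. The same method bounds the stability index of a diffusion observed in weak noise by the averaged local Kalman rate, and an entropy inequality shows that this is the exact asymptotic in dimension one.
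\end{abstract}
\maketitle

\section{Introduction and the main results}

Let $X=(X_n)_{n\ge 0}$ be a Markov chain on a standard Borel space $\s$, with transition kernel $\Lambda$ and initial law $\nu$. Given $X$, the observations $Y_1,Y_2,\dots$ are independent, and $Y_n$ has density $g(X_n,\cdot)$ with respect to a $\sigma$-finite measure $\varphi$. We call $g$ the \emph{sensor}. The conditional law $\pi_n$ of $X_n$ given $\F^Y_n=\sigma\{Y_1,\dots,Y_n\}$ is computed by
\begin{equation}\label{filt}
\pi_n(dx)\propto g(x,Y_n)\,(\pi_{n-1}\Lambda)(dx),\qquad \pi_0=\nu .
\end{equation}
Let $\bar\pi_n$ be the output of the same recursion, fed with the same data, but started from a wrong prior $\bar\nu\gg\nu$. The speed at which this mistake is forgotten is measured by the pathwise and the mean stability indices
$$
\gamma=\varlimsup_{n\to\infty}\frac1n\log|\pi_n-\bar\pi_n|,\qquad
\gamma_1=\varlimsup_{n\to\infty}\frac1n\log\E|\pi_n-\bar\pi_n|,
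$$
where $|\cdot|$ is the total variation norm (the $\ell^1$ norm if $\s$ is finite).

Two mechanisms make these indices negative. The first is mixing of the signal, for which many estimates are available \cite{AZ97b,BCL,DG,MY}; see \cite{A11,Me} for surveys. The second is the information carried by the observations. It has a qualitative theory \cite{vH1,vH2}, but its rate has mostly been estimated in limiting regimes. Following the work of Atar and Zeitouni \cite{AZ97a} on weak Gaussian noise, Chigansky \cite{C} proved, under mild conditions on the densities $g_i=g(i,\cdot)$, that for a finite ergodic chain whose jump probabilities are multiplied by $\eps$
\begin{equation}\label{chig}
\gamma(\eps)\le-\sum_i\mu_i\min_{j\ne i}\D(g_i\parallel g_j)+o(1),\qquad\eps\to0,
\end{equation}
with equality for two states. Here $\mu$ is the stationary law and $\D$ is the relative entropy. He also found that $\gamma(\eps)$ need not be monotone, so that \eqref{chig} does not describe the worst case. A rate that holds for all dynamics and does not depend on the number of states was obtained by Golowich, Moitra and Rohatgi \cite{GMR}. Write $g_p=\int g(x,\cdot)p(dx)$. If $\s$ is finite and
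\begin{equation}\label{obs}
\int|g_p-g_q|\,d\varphi\ge\delta|p-q|\quad\text{for all probability measures }p,q,
\end{equation}
they show that the mean error decays as $(1-c\delta^4)^n$.

Our first result determines exactly the mean rate that a sensor guarantees. Define
$$
\beta=\sup_{p\perp q}\int\sqrt{g_p\,g_q}\,d\varphi,\qquad
\tau=\sup_{x,x'}\tfrac12|\Lambda(x,\cdot)-\Lambda(x',\cdot)|,
$$
where the first supremum is over mutually singular probability measures on $\s$. Thus $\tau\le1$ is the Dobrushin coefficient of the signal.

\begin{thm}\label{thm1}
Let $\kappa=\beta\sqrt{\tau(2-\tau)}\le\beta$.
\begin{enumerate}
\item If $\nu\le C\bar\nu$, then
\begin{equation}\label{mr1}
\E|\pi_n-\bar\pi_n|\le\sqrt{C-1}\;\kappa^n,\qquad n\ge0 .
\end{equation}
If $\nu\ll\bar\nu$, then $\gamma\le\log\kappa$, $\P$-a.s. Both bounds remain true when the kernel used at time $n$ depends on $n$ and on $Y_1,\dots,Y_{n-1}$, with $\tau$ the supremum of the Dobrushin coefficients.
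\item For every sensor on a space with at least two points,
\begin{equation}\label{exact}
\sup\gamma_1=\log\beta,
\end{equation}
where the supremum is over time homogeneous signals with $\tau<1$ and over priors with $\nu\le2\bar\nu$.
\end{enumerate}
\end{thm}

\noindent{\bf 1.} Nothing is assumed about the signal or the noise, and the size of the state space enters only through $C$. The two mechanisms contribute separate factors to $\kappa$. For finite $\s$, $\beta<1$ if and only if the densities $g_i$ are linearly independent.

\smallskip
\noindent{\bf 2.} In contrast to \eqref{chig}, mixtures of states matter. The worst signal keeps the observer undecided between two mixtures and exchanges them at almost every step. Once this alternation is factored out, it is a slowly switching chain.

\begin{exmp}
Let $\s$ have $d$ points, let $\bar\nu$ be uniform and assume \eqref{obs}. Then $\beta\le\sqrt{1-\delta^2}$, and for any dynamics
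$$
\E|\pi_n-\bar\pi_n|\le\sqrt{d-1}\,(1-\delta^2)^{n/2}.
$$
This replaces $\delta^4$ in \cite{GMR} by $\delta^2$. The rate is optimal: for the binary symmetric channel with error probability $(1-\delta)/2$ one has $\beta=\sqrt{1-\delta^2}$. For this channel the limit in \eqref{chig} is $-\delta\log\frac{1+\delta}{1-\delta}\sim-2\delta^2$ as $\delta\to0$. So the pathwise bound, which we do not claim to be exact, has the right order as well.\qed
\end{exmp}

The proof uses a submultiplicative contraction coefficient of the filter. The next theorem shows that, in any model, this coefficient captures the worst case mean rate over all priors within a factor of two. Allow $(Y_n,X_n)$ to be drawn from an arbitrary fixed kernel given $X_{n-1}$. Let $P_n,\bar P_n$ be the laws of $(Y_1,\dots,Y_n)$ under the priors $\nu,\bar\nu$, and put
$$
\Delta_n=\sup_{\nu,\bar\nu}\int|\pi_n-\bar\pi_n|\,\frac{dP_n\,d\bar P_n}{dP_n+d\bar P_n},
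$$
where the supremum is over all pairs of priors. Without observations $\Delta_n$ is the Dobrushin coefficient of $\Lambda^n$.

\begin{thm}\label{thm2}
For all $n,k\ge1$, $\Delta_k\le(25\Delta_n)^{\lfloor k/n\rfloor/2}$.
\end{thm}

The square root cannot be avoided. The binary sensor $g_1=(1,0)$, $g_2=(\eta,1-\eta)$ has $\Delta_1\le2\eta$ for every signal, whereas $\beta=\sqrt\eta$ in \eqref{exact}.

If the state space is a continuum and the sensor is continuous, then $\beta=1$. The observations cannot separate close points, and the rate is set by a balance between observing and moving. Consider
\begin{equation}\label{sde}
dX_t=b(X_t)dt+\Sigma(X_t)dW_t,\qquad dY_t=h(X_t)dt+\sigma dB_t,\quad Y_0=0,
\end{equation}
where $X_t\in\Real^m$, $Y_t\in\Real^l$, and $W$, $B$, $X_0$ are independent. Assume that
\begin{enumerate}
\renewcommand{\theenumi}{a\arabic{enumi}}
\item\label{a1} $b$ and $\Sigma$ are Lipschitz, and $\Sigma$ is bounded and everywhere invertible;
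\item\label{a2} $h\in C^2$ has bounded first and second derivatives, and $\varliminf_{|x|\to\infty}|h(x)|/|x|>0$.
\end{enumerate}
Define
$$
s(x)=\min_{|v|=1}|Dh(x)\Sigma(x)v|
$$
if $x$ is the only preimage of $h(x)$, and $s(x)=0$ otherwise. The filters are taken weakly continuous in $t$. Let $\gamma(\sigma)$ be the least constant which bounds $\varlimsup_t t^{-1}\log|\pi_t-\bar\pi_t|$ almost surely, for all $\nu\ll\bar\nu$.

\begin{thm}\label{thm3}
Assume \eqref{a1} and \eqref{a2}.
\begin{enumerate}
\item If $X$ has an invariant probability $\mu$, then
\begin{equation}\label{mr3}
\varlimsup_{\sigma\to0}\sigma\gamma(\sigma)\le-\int s\,d\mu .
\end{equation}
\item If $b$ and $\Sigma^{-1}$ are bounded and $|h(x)-h(z)|\ge c|x-z|$ for some $c>0$ and all $x,z$, then $\varlimsup_{\sigma\to0}\sigma\gamma(\sigma)\le-\inf s$. No recurrence is needed here.
\item Let $m=l=1$, $\Sigma\equiv1$, $b\in C^1$, and let $X$ have an invariant probability $\mu$ with finite variance. Then for every $\sigma>0$
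\begin{equation}\label{conv}
\gamma(\sigma)\ge\int b'\,d\mu-\frac{\mathcal V(\sigma)}{\sigma^2},
\end{equation}
where $\mathcal V(\sigma)=\lim_t\E\big(h(X_t)-\pi_t(h)\big)^2$ for $\nu=\mu$. If also $\inf h'>0$, then
\begin{equation}\label{1d}
\lim_{\sigma\to0}\sigma\gamma(\sigma)=-\int h'\,d\mu .
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf 3.} After a time change, \eqref{sde} is a signal slowed down by the factor $\eps=\sigma^2$ and observed in unit noise. So \eqref{mr3} and \eqref{1d} are the counterparts of \eqref{chig} and of its two-state case. The index of a slow diffusion is of order $\sqrt\eps$, while that of a slow chain stays of order one.

\smallskip
\noindent{\bf 4.} For a scalar ergodic diffusion with linear $h$, Atar \cite{A98} proved that the index tends to $-\infty$ with the noise. Explicit rates are known for linear sensors with special drifts \cite{S,NP}. We know of no earlier result that identifies the constant for a nonlinear sensor. If $b(x)=-x$, $\Sigma=I$ and $h$ is linear and injective, the Kalman--Bucy filter forgets a shift of the prior mean in the least observed direction at the rate $\sqrt{1+s^2/\sigma^2}$. Hence \eqref{mr3} is attained in every dimension, and for $m=l=1$ this rate is also the one in \eqref{conv}. We do not prove a matching lower bound for nonlinear models with $m>1$.

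\smallskip
\noindent{\bf 5.} By Duncan's theorem \cite{D}, $\mathcal V/(2\sigma^2)$ is the rate of mutual information between $X$ and $Y$. Thus \eqref{conv} says that a scalar filter cannot forget faster than twice its information rate plus the mean contraction rate of the signal.

\section{The proof of Theorem \ref{thm1}}

We follow the density of one filter with respect to the other, written as a backward conditional expectation as in \cite{COC,BCL}. What is new is the way its fluctuations are measured. For a bounded random variable $U$ let
$$
N(U)=\int_\Real\sqrt{\P(U>t)\,\P(U\le t)}\,dt,
$$
and let $N(U|Y)$ be the same functional of the conditional law of $U$ given $Y$. This is a version of the Lorentz $L^{2,1}$ norm, familiar from the theory of empirical measures \cite{BL}. It suits filtering because it is additive over level sets, and on an indicator it reduces to the quantity behind the Bhattacharyya bound \cite{K}.

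\subsection{A contraction coefficient}
The first lemma is a known property of concave distortion functionals \cite{WWW}. We include the short proof.

\begin{lem}\label{lemN}
The functional $N$ is subadditive, positively homogeneous, and unchanged by adding constants. Moreover
$$
N\big(\E(U|\G)\big)\le N(U),\qquad \E|U-\E U|\le N(U)\le\|U\|_\infty .
$$
If $0\le U\le C$ and $\E U=1$, then $N(U)\le\sqrt{C-1}$.
\end{lem}

\begin{proof}
Let $S(t)=\P(U>t)$ and $\ell_r(u)=(1-r)u^++ru^-$ for $r\in(0,1)$. Then
$$
\E\ell_r(U-c)=\int_c^\infty(1-r)S\,dt+\int_{-\infty}^c r(1-S)\,dt,
$$
and the minimum over $c$ equals $\int\min\{(1-r)S,r(1-S)\}dt$. Direct integration gives
$$
\sqrt{u(1-u)}=\int_0^1\min\{(1-r)u,r(1-u)\}\frac{dr}{4(r(1-r))^{3/2}} .
$$
Therefore
$$
N(U)=\int_0^1\min_c\E\ell_r(U-c)\,\frac{dr}{4(r(1-r))^{3/2}} .
$$
Since $\ell_r$ is convex and positively homogeneous, the algebraic properties and the first inequality follow. Next, $U-\E U=\int(\one{U>t}-S(t))dt$ and
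$$
\E|\one{U>t}-S(t)|=2S(1-S)\le\sqrt{S(1-S)}\le\tfrac12,
$$
which gives the other two inequalities. The last claim is Jensen's inequality for the concave function $\sqrt{u(1-u)}$, as $\int_0^CS\,dt=1$.
\end{proof}

A \emph{step} is a Markov kernel $K$ which, given a state $X$, produces an observation $Y$ and a new state $X'$. For a bounded weight $w(Y)\ge0$ let $\kappa(K,w)$ be the least constant $\kappa$ such that
\begin{equation}\label{kappa}
\E\Big[w(Y)\,N\big(\P(X\in A|Y,X')\,\big|\,Y\big)\Big]\le\kappa\sqrt{\P(X\in A)\P(X\notin A)}
\end{equation}
for all laws of $X$ and all measurable sets $A$. We write $\kappa(K)$ when $w\equiv1$.

\begin{lem}\label{lemK}
One has $\kappa(K)\le1$. For every law of $X$ and every bounded measurable $f$,
$$
\E\Big[w(Y)\,N\big(\E(f(X)|Y,X')\,\big|\,Y\big)\Big]\le\kappa(K,w)\,N\big(f(X)\big).
$$
\end{lem}

\begin{proof}
Put $a=\P(X\in A|Y)$. By Lemma \ref{lemN}, applied conditionally on $Y$,
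\begin{equation}\label{triv}
N\big(\P(X\in A|Y,X')\,\big|\,Y\big)\le N(\one{X\in A}|Y)=\sqrt{a(1-a)},
\end{equation}
and Jensen's inequality gives $\kappa(K)\le1$.

Both sides of the second claim are continuous in $f$ for the supremum norm, so we may assume that $f$ takes finitely many values. Then $f=c_0+\sum_jc_j\mathbf 1_{A_j}$ with $c_j>0$ and nested sets $A_j$. By the definition of $N$,
$$
N\big(f(X)\big)=\sum_jc_j\sqrt{\P(X\in A_j)\P(X\notin A_j)} .
$$
It remains to use subadditivity on the left and to apply \eqref{kappa} to each $A_j$.
\end{proof}

To apply this to the filter, take priors $\nu\le C\tilde\nu$. Let $\tilde\P$ and $\tilde\pi_n$ correspond to $\tilde\nu$, and define under $\tilde\P$
$$
U_n=\tilde\E\Big(\frac{d\nu}{d\tilde\nu}(X_0)\Big|X_n,\F^Y_n\Big),\qquad
Z_n=\tilde\E(U_n|\F^Y_n),\qquad N_n=N(U_n|\F^Y_n).
$$
For $n'>n$ the Markov property gives $U_{n'}=\tilde\E(U_n|X_{n'},\F^Y_{n'})$. Given $\F^Y_n$, the variable $U_n$ is a function of $X_n$. So if $K$ is the step from time $n$ to time $n'$, Lemma \ref{lemK} yields
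\begin{equation}\label{super}
\tilde\E(w\,N_{n'}|\F^Y_n)\le\kappa(K,w)\,N_n,\qquad N_0\le\sqrt{C-1}.
\end{equation}
In particular $N_n$ is a supermartingale. By the Bayes formula, $Z_n$ is the density of $\P$ with respect to $\tilde\P$ on $\F^Y_n$, and $U_n/Z_n=(d\pi_n/d\tilde\pi_n)(X_n)$. Hence
\begin{equation}\label{link}
Z_n|\pi_n-\tilde\pi_n|=\tilde\E\big(|U_n-Z_n|\,\big|\,\F^Y_n\big)\le N_n .
\end{equation}
We use two choices of $\tilde\nu$. For $\tilde\nu=\bar\nu$, \eqref{link} gives $\E|\pi_n-\bar\pi_n|\le\tilde\E N_n$. For $\tilde\nu=(\nu+\bar\nu)/2$ we have $N_0\le1$ and $\tilde\pi_n=\frac12Z_n\pi_n+(1-\frac12Z_n)\bar\pi_n$, so that
\begin{equation}\label{link2}
Z_n\big(1-\tfrac12Z_n\big)|\pi_n-\bar\pi_n|\le N_n .
\end{equation}
If $\nu\ll\bar\nu$, the bounded martingale $Z_n$ converges $\P$-a.s.\ to a limit in $(0,2)$. Indeed, the limit is $0$ only on a $\P$-null event, and it is $2$ only on an event which is null under the prior $\bar\nu$. So the factor in front of the norm in \eqref{link2} does not affect exponential rates. All of this applies to continuous time as well.

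\subsection{The upper bound}
One iteration of \eqref{filt} consists of two steps, which we examine separately. Fix a law of $X$ and a set $A$ of probability $a\in(0,1)$. Let $\bar a=1-a$, and let $p\perp q$ be the conditional laws of $X$ on $A$ and on its complement.

In the \emph{observation step} $X'=X$, and $Y$ has density $ag_p+\bar ag_q$. The left side of \eqref{kappa} is
$$
\int\frac{\sqrt{ag_p\,\bar ag_q}}{ag_p+\bar ag_q}\,(ag_p+\bar ag_q)\,d\varphi\le\beta\sqrt{a\bar a}.
$$
So this step has coefficient at most $\beta$.

In the \emph{prediction step} there is no observation. Let $\theta=\frac12|p\Lambda-q\Lambda|\le\tau$. There are probability measures $r_0,r_1,r_*$ such that
$$
p\Lambda=(1-\theta)r_*+\theta r_1,\qquad q\Lambda=(1-\theta)r_*+\theta r_0 .
$$
Hence $(\one{X\in A},X')$ can be generated as follows. Let $V=\one{X\in A}$ with probability $\theta$ and $V=*$ otherwise, and then draw $X'$ from $r_V$. By Lemma \ref{lemN},
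$$
N\big(\P(X\in A|X')\big)\le N\big(\P(X\in A|V)\big).
$$
The variable on the right takes the values $0,a,1$ with probabilities $\theta\bar a$, $1-\theta$, $\theta a$. So the right side equals
$$
\sqrt{\theta a\bar a}\Big(\sqrt{a(1-\theta\bar a)}+\sqrt{\bar a(1-\theta a)}\Big)\le\sqrt{\theta(2-\theta)}\sqrt{a\bar a},
$$
by the Cauchy--Schwarz inequality. So this step has coefficient at most $\sqrt{\tau(2-\tau)}$.

Now \eqref{super} gives $\tilde\E N_n\le\kappa^nN_0$. Since \eqref{super} is conditional on the past observations, the kernels may depend on them. The choice $\tilde\nu=\bar\nu$ proves \eqref{mr1}. The pathwise bound follows from \eqref{link2} and the Borel--Cantelli lemma.

\subsection{The lower bound}
We may assume that $\beta>0$. Take $p\perp q$ with $\varrho=\int\sqrt{g_pg_q}\,d\varphi>0$, and a set $A$ with $p(A)=1$ and $q(A)=0$. For $\eta\in(0,1/2)$ put
$$
\Lambda(x,\cdot)=\begin{cases}\eta p+(1-\eta)q,&x\in A,\\(1-\eta)p+\eta q,&x\notin A,\end{cases}
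\qquad\nu=p,\qquad\bar\nu=\frac{p+q}2 .
$$
Then $\tau=1-2\eta$. The process $\one{X_n\in A}$ is a two-state chain, observed through the densities $g_p,g_q$. Its transition matrix $\Pi$ is symmetric with diagonal entries $\eta$.

The unnormalized filters $\rho_n,\bar\rho_n\in\Real^2$ of this chain start from $(1,0)$ and $(\frac12,\frac12)$, and are multiplied at time $k$ by $\diag(g_p(Y_k),g_q(Y_k))\Pi$. Therefore
$$
|\pi_n-\bar\pi_n|\ge\frac{2|\det(\rho_n,\bar\rho_n)|}{|\rho_n||\bar\rho_n|}
=\frac{(1-2\eta)^n\prod_{k\le n}g_p(Y_k)g_q(Y_k)}{|\rho_n||\bar\rho_n|},
$$
with $\ell^1$ norms throughout. Here $|\rho_n|$ is the density of the observations.

Let $\E'$ be the expectation under which the $Y_k$ are i.i.d.\ with density $\sqrt{g_pg_q}/\varrho$. Put $L_k=\frac12\log(g_p/g_q)(Y_k)$ and $M_k=\diag(e^{L_k},e^{-L_k})\Pi$, and note that $\E'e^{|L_1|}\le2/\varrho$. Changing the measure and using Jensen's inequality, we get
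$$
\frac{\E|\pi_n-\bar\pi_n|}{(1-2\eta)^n\varrho^n}\ge\E'\frac1{\|M_n\cdots M_1\|}\ge\exp\big(-\E'\log\|M_n\cdots M_1\|\big).
$$
By subadditivity, for every even $r$
$$
\gamma_1\ge\log\varrho+\log(1-2\eta)-\frac1r\E'\log\|M_r\cdots M_1\| .
$$
The logarithm of the norm is dominated by $\sum_{k\le r}|L_k|$. As $\eta\to0$ it converges to $|L_1-L_2+\dots-L_r|$, whose expectation is $O(\sqrt r)$. Letting $\eta\to0$, then $r\to\infty$, and finally $\varrho\to\beta$, we obtain \eqref{exact}.\qed

\section{The proof of Theorem \ref{thm2}}

For probability measures $p,q$ and $\alpha\ge0$ define
$$
\HS_\alpha(p,q)=\sup_D\max\{p(D)-e^\alpha q(D),\;q(D)-e^\alpha p(D)\}.
$$
This is the symmetrized hockey-stick divergence, and $\HS_0=\frac12|p-q|$. It is at most $1$, and in each argument it is convex and $e^\alpha$-Lipschitz. For any third probability measure $\varpi$,
\begin{equation}\label{tri}
\HS_{2\alpha}(p,q)\le e^\alpha\big(\HS_\alpha(p,\varpi)+\HS_\alpha(q,\varpi)\big).
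\end{equation}
Given a step $K$ and two laws $\nu,\bar\nu$ of $X$, let $P,\bar P$ be the corresponding laws of $Y$, and let $\pi',\bar\pi'$ be the conditional laws of $X'$ given $Y$.

\begin{lem}\label{lemE}
For any measurable $\alpha=\alpha(Y)\ge0$,
$$
\kappa(K,w)\le\sup_{\nu,\bar\nu}\int w\,\min\Big\{1,\;\alpha+5\sqrt{\HS_\alpha(\pi',\bar\pi')}\Big\}\sqrt{dP\,d\bar P}.
$$
\end{lem}

\begin{proof}
In \eqref{kappa} let $\nu,\bar\nu$ be the conditional laws of $X$ on $A$ and on its complement. Put $a=\P(X\in A|Y)$, $\bar a=1-a$ and $U=\P(X\in A|Y,X')$. If $M$ is the law of $Y$, then
$$
\sqrt{a\bar a}\,dM=\sqrt{\P(X\in A)\P(X\notin A)}\,\sqrt{dP\,d\bar P}.
$$
In view of \eqref{triv}, it suffices to show that $N(U|Y)\le\sqrt{a\bar a}\,(\alpha+5\sqrt{\HS_\alpha})$ whenever $0<a<1$.

Fix $Y$. For $t\in(0,1)$ we have $\{U>t\}=\{X'\in D_r\}$, where
$$
D_r=\Big\{\frac{d\pi'}{d\bar\pi'}>e^r\Big\},\qquad r=\log\frac{t\bar a}{(1-t)a}.
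$$
By Markov's inequality, $\P(U>t|Y)\le a\pi'(D_r)/t$ and $\P(U\le t|Y)\le\bar a\bar\pi'(D_r^c)/(1-t)$. Hence
$$
N(U|Y)\le\sqrt{a\bar a}\int_0^1\sqrt{\pi'(D_r)\bar\pi'(D_r^c)}\,\frac{dt}{\sqrt{t(1-t)}} .
$$
If $r>\alpha$, then $\bar\pi'(D_r)\le e^{-r}\pi'(D_r)$, and so $\pi'(D_r)\le\HS_\alpha/(1-e^{\alpha-r})$. In the same way $\bar\pi'(D_r^c)\le\HS_\alpha/(1-e^{\alpha+r})$ if $r<-\alpha$. The measure $dt/\sqrt{t(1-t)}$ has mass less than $3.2$, and its density with respect to $dr$ is at most $1/2$. So the integral is at most
$$
\alpha+\sqrt{\HS_\alpha}\Big(3.2+\int_0^\infty\big((1-e^{-r})^{-1/2}-1\big)dr\Big)=\alpha+(3.2+2\log2)\sqrt{\HS_\alpha}.\qedhere
$$
\end{proof}

Apply the lemma with $\alpha=0$ to the step $K$ made of $n$ time units. By the Cauchy--Schwarz inequality,
$$
\kappa(K)\le5\sup_{\nu,\bar\nu}\Big(\int\tfrac12|\pi_n-\bar\pi_n|\frac{dP_n\,d\bar P_n}{dP_n+d\bar P_n}\Big)^{1/2}\Big(\int(dP_n+d\bar P_n)\Big)^{1/2}=5\sqrt{\Delta_n}.
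$$
The $\tilde\P$-expectation of the left side of \eqref{link2} at time $k$ is the integral in the definition of $\Delta_k$. So \eqref{super} and $\kappa\le1$ for the remaining time units complete the proof.\qed

\section{The proof of Theorem \ref{thm3}, parts (1) and (2)}

We cut time into blocks of length $T=(R+1)\sigma$, where $R$ is large and fixed. The first $\sigma$ time units of a block locate the signal to within $O(\sqrt\sigma)$. During the rest of it the model is nearly linear. Lemma \ref{lemE} turns this approximation, which holds only with high probability, into a contraction that holds for all priors.

Call a closed set $\K\subseteq\Real^m$ \emph{regular} if $b$ and $\Sigma^{-1}$ are bounded on it and, for some $c>0$,
\begin{equation}\label{reg}
|h(x)-h(z)|\ge c|x-z|,\qquad z\in\K,\quad x\in\Real^m .
\end{equation}
On such a set $s$ is continuous and lies between two positive constants. In part (2) the whole space is regular.

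Every point $z$ with $s(z)>0$ has a regular neighborhood. Otherwise there would be $z_n\to z$ and $x_n\ne z_n$ with $|h(x_n)-h(z_n)|=o(|x_n-z_n|)$. The sequence $x_n$ is bounded by \eqref{a2}. It converges to $z$, because $h(z)$ has no other preimage. This contradicts the injectivity of $Dh(z)$. Thus $\{s>0\}$ is open and its compact subsets are regular.

Fix a regular set $\K$. Below, the constants $C,c>0$ depend only on $b,\Sigma,h$ and $\K$, while $C_R$ may also depend on $R$. The law of the model started from $X_0=x$ is denoted by $\P_x$.

\subsection{Locating the signal}
Let $\hat x$ be a measurable minimizer of $z\mapsto|h(z)-Y_\sigma/\sigma|$, and put
$$
V_u=\sup_{t\le u}\Big(\Big|\int_0^t\Sigma(X_v)dW_v\Big|+|B_t|\Big).
$$
As $\Sigma$ is bounded, $\P_x(V_u>r\sqrt u)\le Ce^{-cr^2}$.

\begin{lem}\label{lemloc}
For all small $u$ and $\sigma$ and for all $x$, $\P_x$-a.s.,
\begin{align*}
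|X_u-x|&\le C(u+V_u)&&\text{if }x\in\K\text{ or }X_u\in\K,\\
|\hat x-x|+|X_\sigma-x|&\le C(\sigma+V_\sigma)&&\text{if }x\in\K\text{ or }\hat x\in\K .
\end{align*}
\end{lem}

\begin{proof}
Gronwall's inequality gives $\sup_{t\le u}|X_t-x|\le C(u|b(x)|+V_u)$. By the choice of $\hat x$,
$$
|h(\hat x)-h(x)|\le2|Y_\sigma/\sigma-h(x)|\le C(\sigma|b(x)|+V_\sigma).
$$
If $x$ or $\hat x$ lies in $\K$, \eqref{reg} gives the same bound for $|\hat x-x|$. Finally, $|b(x)|\le C+C|x-z|$ for all $z\in\K$. Take for $z$ whichever of $x$, $X_u$, $\hat x$ is assumed to lie in $\K$, and absorb the resulting term into the left side.
\end{proof}

\subsection{Linearization}
For $z\in\K$ set $\xi_t=(X_{\sigma t}-z)/\sqrt\sigma$ and $y_t=(Y_{\sigma t}-\sigma t\,h(z))/\sigma^{3/2}$. With rescaled Brownian motions,
\begin{equation}\label{resc}
\begin{aligned}
d\xi_t&=\sqrt\sigma\,b(z+\sqrt\sigma\xi_t)dt+\Sigma(z+\sqrt\sigma\xi_t)dW_t,\\
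dy_t&=\sigma^{-1/2}\big(h(z+\sqrt\sigma\xi_t)-h(z)\big)dt+dB_t .
\end{aligned}
\end{equation}
We compare this with the linear model
\begin{equation}\label{lin}
d\xi^0_t=\Sigma(z)dW_t,\qquad dy^0_t=Dh(z)\xi^0_t\,dt+dB_t,\qquad\xi^0_0=\xi_0 .
\end{equation}

\begin{lem}\label{lemlin}
For fixed $R\ge1$, the total variation distance between the laws of $(\xi_R,y_{[0,R]})$ and $(\xi^0_R,y^0_{[0,R]})$ tends to zero as $\sigma\to0$, uniformly in $z\in\K$ and $|\xi_0|\le R$.
\end{lem}

\begin{proof}
We use a classical consequence of the parametrix expansion \cite[Ch.~1]{F}. If a diffusion has bounded Lipschitz coefficients and a uniformly positive diffusion matrix $a$, then its transition law over time $u\le1$ from $x$ is within $Cu^{1/4}$ of $\mathcal N(x,ua(x))$ in total variation. Here $C$ depends only on the dimension and the bounds on the coefficients. Our coefficients have these properties, uniformly, on small balls of fixed radius centered in $\K$. Leaving such a ball in a short time is improbable. So this distance tends to zero with $u$ for $X$ too, uniformly over $x$ close to $\K$.

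Drive \eqref{resc} and \eqref{lin} by the same $W$. Standard estimates give $\E\sup_{t\le R}|\xi_t-\xi^0_t|^2\le C_R\sigma$, and the mean square difference between the drifts of $y$ and $y^0$ is also at most $C_R\sigma$. Given $W$, each observation is a Brownian motion with a deterministic drift. By Pinsker's inequality, changing this drift by $v$ changes its conditional law by at most $(\int_0^R|v|^2dt)^{1/2}$.

Fix $\theta\in(0,1)$, and let $\tilde y$ have the drift of $y^0$ up to time $R-\theta$ and no drift afterwards. By the above, we may replace the observation by $\tilde y$ in both models, at a total cost of $C_R(\sqrt\sigma+\sqrt\theta)$.

Now condition on $W_{[0,R-\theta]}$ and $\tilde y$. The law of $\xi^0_R$ is $\mathcal N(\xi^0_{R-\theta},\theta\Sigma\Sigma^*(z))$. By the first paragraph, with $u=\sigma\theta$, the distance between the law of $\xi_R$ and $\mathcal N(\xi_{R-\theta},\theta\Sigma\Sigma^*(z))$ tends to zero in probability. The two means differ by $O(\sqrt\sigma)$ in mean square. All these estimates are uniform in $z$ and $\xi_0$. Let $\sigma\to0$ and then $\theta\to0$.
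\end{proof}

The filter for \eqref{lin} is explicit. Let $s_i\ge s(z)$ be the singular values of $Dh(z)\Sigma(z)$. After rotations of $\Sigma(z)^{-1}\xi^0$ and of $y^0$, the model splits into the scalar models $d\zeta^i=dW^i$, $dy^i=s_i\zeta^idt+dB^i$ and some pure noise. The Kalman--Bucy equations show that the law of $\zeta^i_R$ given $\zeta^i_0$ and $y^i$ is
$$
\mathcal N\bigg(\frac{\zeta^i_0+\int_0^R\sinh(s_it)dy^i_t}{\cosh(s_iR)},\ \frac{\tanh(s_iR)}{s_i}\bigg).
$$
Denote the resulting conditional law of $\xi^0_R$ by $Q(\xi_0,y)$. Measured in standard deviations, the means of $Q(\xi_0,y)$ and $Q(0,y)$ differ by a vector $v$ with entries $\zeta_0^i\sqrt{2s_i/\sinh(2s_iR)}$. Thus $|v|\le CRe^{-Rs(z)}$ for $|\xi_0|\le R$. The log-likelihood ratio of the two laws is Gaussian, with variance $|v|^2$ and mean $\pm|v|^2/2$. Consequently, for all large $R$ and for $|\xi_0|\le R$,
\begin{equation}\label{gauss}
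\HS_\alpha\big(Q(\xi_0,y),Q(0,y)\big)\le Ce^{-cR^2},\qquad\text{where}\quad\alpha=R^2e^{-Rs(z)}\le1 .
\end{equation}

\subsection{Contraction over one block}
\begin{lem}\label{lemblock}
Let $K$ be the step $X_0\mapsto(Y_{[0,T]},X_T)$, and let $w=\exp\big(Rs(\hat x)\one{\hat x\in\K}\big)$. For every large $R$ and all sufficiently small $\sigma$, depending on $R$, one has $\kappa(K,w)\le3R^2$.
\end{lem}

\begin{proof}
On the event $\{\hat x\in\K\}$, use the coordinates \eqref{resc} on the time interval $[\sigma,T]$, with $z=\hat x$. Let $\varpi$ be $Q(0,y)$, mapped back to the original coordinates, and let $\alpha=R^2e^{-Rs(\hat x)}$. Both depend on the observations only. We claim that for small $\sigma$ and for every prior
\begin{equation}\label{claim}
\E\,\one{\hat x\in\K}\HS_\alpha(\pi_T,\varpi)\le Ce^{-cR^2}.
\end{equation}

By convexity of $\HS_\alpha$, we may replace $\pi_T$ by the conditional law of $X_T$ given $X_{[0,\sigma]}$ and $Y_{[0,T]}$. This is the filter of \eqref{resc} started from the point $\xi_0=(X_\sigma-\hat x)/\sqrt\sigma$. By Lemma \ref{lemloc}, the event $\{\hat x\in\K,\ |\xi_0|>R\}$ has probability at most $Ce^{-cR^2}$.

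Condition on the history up to time $\sigma$, and suppose that $\hat x\in\K$ and $|\xi_0|\le R$. If two joint laws are at distance $\eta$, the corresponding conditional laws are at mean distance at most $2\eta$. So by Lemma \ref{lemlin}, the mean distance between this filter and $Q(\xi_0,y)$ tends to zero uniformly as $\sigma\to0$. Now \eqref{gauss} and the Lipschitz property of $\HS_\alpha$ give \eqref{claim}.

Apply Lemma \ref{lemE} with $2\alpha$ in place of $\alpha$, taking the bound $1$ when $\hat x\notin\K$. On $\{\hat x\in\K\}$ we have $2\alpha w=2R^2$. By \eqref{tri}, the Cauchy--Schwarz inequality, and \eqref{claim} for each of the two priors,
$$
\kappa(K,w)\le1+2R^2+Ce^{R\sup s}e^{-cR^2/2}.
$$
For large $R$ this is at most $3R^2$.
\end{proof}

\subsection{The stability index}
Let $\varsigma$ be a function with $0\le\varsigma\le s\mathbf 1_\K$, and let $\hat x_j$ be the estimate $\hat x$ computed on the block $[jT,(j+1)T]$. Put
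$$
\Gamma_k=\prod_{j<k}\frac{e^{R\varsigma(\hat x_j)}}{3R^2}.
$$
Take $\tilde\nu=(\nu+\bar\nu)/2$. By \eqref{super} and Lemma \ref{lemblock}, $\tilde\E\,\Gamma_kN_{kT}\le1$. Since $N_t$ is a supermartingale, the probability that $\Gamma_kN_t>k^2$ for some rational $t\in[kT,(k+1)T]$ is at most $k^{-2}$.

The function $t\mapsto|\pi_t-\bar\pi_t|$ is lower semicontinuous, so rational times suffice to bound it. By the Borel--Cantelli lemma and \eqref{link2}, for $\nu\ll\bar\nu$ we have, $\P$-a.s.,
\begin{equation}\label{final}
\sigma\varlimsup_{t\to\infty}\frac1t\log|\pi_t-\bar\pi_t|\le\frac{\log(3R^2)}{R+1}-\frac R{R+1}\varliminf_{k\to\infty}\frac1k\sum_{j<k}\varsigma(\hat x_j).
\end{equation}
Part (2) follows by taking $\K=\Real^m$ and $\varsigma\equiv\inf s$, and letting $R\to\infty$.

For part (1), let $\varsigma\le s$ be nonnegative and continuous, with compact support $\K\subset\{s>0\}$. By Lemma \ref{lemloc} and the uniform continuity of $\varsigma$,
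$$
\omega(\sigma):=\sup_x\E_x\Big|\varsigma(\hat x)-\frac1T\int_0^T\varsigma(X_u)du\Big|\xrightarrow[\sigma\to0]{}0 .
$$
A nondegenerate diffusion with an invariant probability $\mu$ obeys the ergodic theorem from every initial law \cite[Ch.~4]{Kh}. Together with the law of large numbers for bounded martingale differences, this shows that the lower limit in \eqref{final} is at least $\int\varsigma\,d\mu-\omega(\sigma)$. Let $\sigma\to0$, then $R\to\infty$, and finally $\varsigma\uparrow s$.\qed

\section{Proof of \eqref{conv} and \eqref{1d}}

The upper bounds came from the $L^{2,1}$ norm of $U_t$. The lower bound comes from its differential entropy, denoted by $H$. For $f(x)=x$ the inequality in the next lemma is due to Atalik, K\"ose and Gastpar \cite{AKG}. The Gaussian transport in its proof is borrowed from Rioul \cite{R}.

\begin{lem}\label{lemH}
Let $\xi$ have finite variance and a positive continuous density. Let $f\in C^1$ be bounded, with $f'>0$, and let $H(\xi)$ and $H(f(\xi))$ be finite. Put $\xi_1=\xi+\sqrt\delta G$, where $G$ is an independent standard normal variable, and $f_1(x)=\E(f(\xi)|\xi_1=x)$. Then $(\xi_1,f_1)$ has the same properties, and
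$$
H\big(f_1(\xi_1)\big)+H(\xi_1)\ge H\big(f(\xi)\big)+H(\xi).
$$
\end{lem}

\begin{proof}
Write $\xi=\Psi(G_0)$ and $f(\xi)=\Phi(G_0)$, where $G_0$ is standard normal and $\Psi,\Phi$ are increasing. Let $G_r$ be a standard normal variable which is jointly Gaussian with $G_0$ and has correlation $r$ with it. The Gaussian covariance formula and Jensen's inequality give
\begin{equation}\label{cov}
\begin{aligned}
\cov\big(f(\xi),\xi\big)&=\int_0^1\E\,\Phi'(G_0)\Psi'(G_r)\,dr\ge\exp\big(\E\log\Phi'(G)+\E\log\Psi'(G)\big)\\
&=\exp\big(H(f(\xi))+H(\xi)-2H(G)\big).
\end{aligned}
\end{equation}
Differentiating the Bayes formula, we find $f_1'(x)=\cov(f(\xi),\xi\,|\,\xi_1=x)/\delta>0$. Apply \eqref{cov} to this conditional law and average the logarithms:
$$
\E\log f_1'(\xi_1)\ge H(f(\xi)|\xi_1)+H(\xi|\xi_1)-2H(\sqrt\delta G).
$$
As $f$ is injective, conditioning on $\xi_1$ lowers both entropies by the mutual information $H(\xi_1)-H(\sqrt\delta G)$. So the right side equals $H(f(\xi))+H(\xi)-2H(\xi_1)$. It remains to note that $H(f_1(\xi_1))=H(\xi_1)+\E\log f_1'(\xi_1)$.
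\end{proof}

Take $\tilde\nu=\bar\nu=\mu$ and $d\nu=f\,d\mu$, where $f$ is a multiple of $2+\arctan x$. The two priors are equivalent, and all expectations below refer to the prior $\mu$. The density of $\mu$ is proportional to $\exp(2\int_0^xb)$, so $H(X_0)$ and $H(f(X_0))$ are finite. Let $\Theta_t=\E\big(|U_t-Z_t|\,\big|\,\F^Y_t\big)$. By \eqref{link}, $|\pi_t-\bar\pi_t|\ge\Theta_t/\sup f$. Since $\Theta_t$ is bounded, Fatou's lemma gives
\begin{equation}\label{fatou}
\gamma(\sigma)\ge\varlimsup_{t\to\infty}\frac1t\E\log\Theta_t ,
\end{equation}
with $t$ running over the integers.

Fix $t$, let $\delta=t/n$ be small, and consider the Euler scheme
$$
x_{k+1}=x_k+\delta b(x_k)+W_{(k+1)\delta}-W_{k\delta},\qquad x_0=X_0,
$$
observed through $dY_u=h(x_k)du+\sigma dB_u$ on $[k\delta,(k+1)\delta)$. Let $\G_k$ be generated by the observations up to time $k\delta$, and write $\E(f(x_0)|x_k,\G_k)=f_k(x_k)$. Put
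$$
J_k=H\big(f_k(x_k)|\G_k\big)+H(x_k|\G_k).
$$
By Lemma \ref{lemH} and induction, each $f_k$ is $C^1$ with a positive derivative. The passage from $k$ to $k+1$ consists of three operations.
\begin{itemize}
\item The new observation lowers each of the two entropies by the conditional mutual information between $x_k$ and that observation. By the capacity bound for the Gaussian channel, this information is at most $\frac{\delta}{2\sigma^2}\E\big(h(x_k)-\E(h(x_k)|\G_k)\big)^2$.
\item The diffeomorphism $x\mapsto x+\delta b(x)$ adds $\E\log(1+\delta b'(x_k))$ to the second entropy and leaves the first one unchanged.
\item Adding the Gaussian increment does not lower their sum, by Lemma \ref{lemH} applied conditionally on $\G_{k+1}$.
\end{itemize}
Let $\hat h_u$ be any bounded nonanticipating functional of the observations, continuous in $u$. Summing over $k$, we obtain
$$
J_n\ge J_0+\sum_{k<n}\E\log\big(1+\delta b'(x_k)\big)-\frac1{\sigma^2}\sum_{k<n}\delta\,\E\big(h(x_k)-\hat h_{k\delta}\big)^2 .
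$$
Let $\Theta^\delta$ be the analogue of $\Theta_t$ for the scheme. The Laplace law maximizes entropy for a given mean absolute deviation, so
$$
\E\log\Theta^\delta\ge H\big(f_n(x_n)|\G_n\big)-\log(2e)\ge J_n-H(x_n)-\log(2e).
$$
Here $H(x_n)$ is at most the entropy of a normal law with second moment $\E x_n^2$.

Now let $\delta\to0$. By Girsanov's theorem, the law of the continuously interpolated scheme and its observations has relative entropy $O(\delta)$ with respect to the law of $(X,Y)$ on $[0,t]$. So these laws converge in total variation. The quantity $\Theta$ is computed from the joint law of $(Y,X_t)$ and the same law weighted by $f(X_0)$, and both converge in total variation. Hence $\Theta^\delta\to\Theta_t$ in distribution. As $\Theta^\delta$ is uniformly bounded, $\E\log\Theta_t\ge\varlimsup_{\delta}\E\log\Theta^\delta$. The scheme also converges in mean square, and we arrive at
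$$
\E\log\Theta_t\ge t\int b'\,d\mu-\frac1{\sigma^2}\int_0^t\E\big(h(X_u)-\hat h_u\big)^2du-C,
$$
where $C$ depends neither on $t$ nor on $\hat h$. Take for $\hat h_u$ the optimal estimate $\bar\pi_u(h)$ truncated at a level $M$, and let $M\to\infty$. By stationarity the mean square error of the optimal estimate is nonincreasing in $u$, so it converges to $\mathcal V(\sigma)$. Now \eqref{fatou} yields \eqref{conv}.

It remains to estimate $\mathcal V(\sigma)$ when $\inf h'>0$. We use the approximate filter $d\hat X=\sigma^{-1}(dY-h(\hat X)dt)$, $\hat X_0=0$, of the type studied by Picard \cite{P}. Its error $e=X-\hat X$ satisfies
$$
de=\Big(b(X)-\frac{h(X)-h(\hat X)}\sigma\Big)dt+dW-dB,
$$
and It\^o's formula for $e^2$ gives $\varlimsup_t\E e_t^2=O(\sigma)$. The function $\Psi(x,z)=\int_z^x(h(x)-h(v))dv$ satisfies $0\le\Psi\le C(x-z)^2$. The drift of $\Psi(X,\hat X)$ is
$$
-\frac{\big(h(X)-h(\hat X)\big)^2}\sigma+\frac{h'(X)+h'(\hat X)}2+\Big(b(X)h'(X)+\frac{h''(X)}2\Big)e .
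$$
The time average of its expectation tends to zero. Therefore
$$
\mathcal V(\sigma)\le\varlimsup_{t\to\infty}\frac1t\int_0^t\E\big(h(X_u)-h(\hat X_u)\big)^2du\le\sigma\int h'\,d\mu+O(\sigma^{3/2}).
$$
Since $s=h'$ in this case, \eqref{1d} follows from \eqref{conv} and \eqref{mr3}.\qed

\end{document}
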